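\documentclass[letterpaper, 10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\capa}{cap}

\title{On deciding by counting whether codes with forbidden differences have positive capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider binary codes whose pairwise differences contain no pattern from a given finite set. Blondel, Jungers and Protasov proved that positivity of the capacity of such codes is decidable in polynomial time, and is NP-hard when patterns may contain a symbol of unspecified sign. Their algorithm rests on the Aho--Corasick automaton. We give a proof that uses no automaton and no graph: deleting the first symbol of a word yields a linear recurrence, and by the Cayley--Hamilton theorem a single term of this recurrence decides positivity. The same argument improves their lower bound on a positive capacity from $1/(2M+m)$ to $1/(M+m)$, where $M$ and $m$ are the total and the maximal length of the patterns. We obtain the hardness result directly from satisfiability. For completeness, we also prove their approximation bounds and the existence of extremal norms.
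\end{abstract}

\section{Introduction}

A magnetic-recording system is most likely to confuse two stored words when their difference shows one of a few short patterns. It is therefore natural to ask how large a code can be if these patterns never appear between two of its words.

Binary words of equal length are subtracted position by position, and the result is written over the alphabet $\{-,0,+\}$. Let $D$ be a finite set of words over this alphabet, called \emph{patterns}, and let $-D$ be the set of their negatives. We call a word \emph{clean} if no element of $D\cup -D$ occurs in it as a block of consecutive symbols. A code $C\subseteq\{0,1\}^n$ \emph{avoids} $D$ if $u-v$ is clean for all $u,v\in C$. Writing $\delta_n$ for the largest size of such a code, one defines the \emph{capacity}
$$\capa(D)=\lim_{n\to\infty}\frac{\log_2\delta_n}{n}.$$
Cutting code words in two gives $\delta_{n+k}\le\delta_n\delta_k$, so by Fekete's lemma the limit exists and equals the infimum.

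For instance, the concatenations of the blocks $110$ and $000$ avoid $\{0{+}0\}$, and this set has capacity at least $1/3$. In a code avoiding $\{{+}0\}$, two words that differ at one position differ at all later ones. Such a code has at most two words, and the capacity is zero.

The capacity was introduced by Moision, Orlitsky and Siegel \cite{mos}, who expressed it through the joint spectral radius of matrices of exponential size. Blondel, Jungers and Protasov \cite{bjp} (see also \cite{jungers}) then studied the complexity of deciding whether it is positive. Their main result has three parts.
\begin{enumerate}
\item If the patterns have length at most $m$, the capacity is positive exactly when some clean word has prefix $0^m$ and suffix ${+}0^{m-1}$ \cite[Theorem 2]{bjp}.
\item Positivity is decidable in polynomial time \cite[Corollary 5]{bjp}.
\item The problem is NP-hard if patterns may contain a symbol $\pm$ that matches both signs \cite[Theorem 4]{bjp}.
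\end{enumerate}

Most of the work is in the second part. The proof in \cite{bjp} adds an auxiliary pattern, builds a trie, completes it to the Aho--Corasick automaton \cite{ac}, deletes some states, and translates clean words into paths. The correctness of the automaton and the cost of building it are taken from the literature. This is the only published proof known to us. An earlier argument of Alon and Razborov is acknowledged in \cite{bjp}, but we have not seen it.

In this paper we prove all three parts, counting clean words instead of searching for one. When a symbol is put in front of a clean word, a pattern can appear only at the first position, and the cases where it does can be subtracted. This gives one identity, equation (\ref{rec}) below, which takes the place of the whole construction. Beyond it we need only the Cayley--Hamilton theorem.

Counting pattern-avoiding words by linear equations is an old idea, found in the cluster method of Goulden and Jackson \cite{gj} and in the correlation equations of Guibas and Odlyzko \cite{go}. See \cite{nz,ky} for accounts that include the use of symmetry and the decomposition by first letter, and \cite{sslg} for an application to codes whose words, rather than differences, are constrained. Our identity is an elementary relative of these equations that needs neither overlaps nor generating functions. Testing a linear recurrence for vanishing by Cayley--Hamilton is also classical. What we add is the observation that these two steps are enough for the positivity problem.

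We first prove the criterion, by the pigeonhole and concatenation argument of \cite{bjp}, detached from the bounds on which it relies there. We next give the counting proof, and then the hardness reduction. Finally, we derive the two remaining theorems of \cite{bjp}, on approximation and on extremal norms. These are not used in the earlier sections, and we claim no new method for them.

\section{Capacity and safe words}\label{sec-safe}

Two cases are settled by inspection. If $D$ is empty, the capacity is one and every word is clean. If some pattern consists only of zeros, then no nonempty code of large length avoids $D$, the capacity is zero by the convention of \cite{bjp}, and no clean word begins with $0^m$. From now on $D$ is nonempty, and each pattern has a nonzero symbol and length at most $m$.

Call a word $d$ \emph{safe} if $0^i d\,0^j$ is clean for all $i,j\ge0$. It suffices to check $i=j=m-1$, since any occurrence of a pattern must meet $d$. A safe word stays safe when it is negated, and when zeros are added or removed at its ends.

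\begin{theo}\label{th-crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\capa(D)>0$;
\item[(ii)] some safe word begins with $+$;
\item[(iii)] some clean word has prefix $0^m$ and suffix ${+}0^{m-1}$.
\end{enumerate}
If the word in (ii) has length $k$, then $\capa(D)\ge 1/(k+m)$.
\end{theo}

\begin{proof}
By the remarks above, (ii) and (iii) both say that some safe word has a nonzero symbol.

If $\capa(D)>0$, some code avoiding $D$ has more than $2^{2m}$ words. Two of them share their first $m$ and their last $m$ bits, and their difference is nonzero and safe.

Conversely, write a nonzero safe word of length $k$ as $d=u-v$ with $u,v$ binary, and take the $2^l$ concatenations of $l$ blocks $u0^m$ or $v0^m$. Their differences have the form $d_10^m\cdots d_l0^m$, where each $d_i\in\{d,-d,0^k\}$ is safe. No pattern is long enough to meet two of the $d_i$, so these differences are clean. Hence $\delta_{l(k+m)}\ge2^l$ for all $l$.
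\end{proof}

\section{Positivity can be read from a linear recurrence}\label{sec-rec}

Let $L_n$ be the set of clean infinite words $y_1y_2\cdots$ with $y_i=0$ for all $i>n$. For a finite word $w$, let
$$c_n(w)=\#\{y\in L_n:\ y \text{ begins with } w\}.$$
Clearly $c_n(-w)=c_n(w)$ and $c_n(w)\le c_{n+1}(w)$. The value $c_0(w)$ is $1$ if $w$ has no nonzero symbol, and $0$ otherwise.

Put $t=0^m{+}$. Then $c_{m+k}(t)$ is the number of safe words of length $k$ that begin with $+$. By Theorem \ref{th-crit}, the capacity is positive if and only if $c_n(t)>0$ for some $n$.

Let $F$ consist of the words of $D\cup-D$ that have no proper prefix in $D\cup-D$. A word is clean exactly when it contains no element of $F$, and any word begins with at most one element of $F$. We write $w'$ for $w$ with its first symbol deleted. For the empty word $\varepsilon$, we read $c_n(\varepsilon')$ as $3c_n(\varepsilon)$.

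\begin{prop}\label{prop-rec}
If $w$ begins with an element of $F$, then $c_{n+1}(w)=0$. Otherwise
\begin{equation}\label{rec}
c_{n+1}(w)\ =\ c_n(w')\ -\sum_{\substack{p\in F\\ p\text{ begins with }w}}c_n(p').
\end{equation}
\end{prop}

\begin{proof}
The first claim is clear. Call $ay$ a \emph{candidate} if $a$ is a symbol and $y\in L_n$. Exactly $c_n(v')$ candidates begin with a given word $v$. A candidate lies in $L_{n+1}$ unless it begins with some $p\in F$, and this $p$ is then unique. If the candidate also begins with $w$, then $p$ begins with $w$, because $w$ does not begin with $p$. The sum in (\ref{rec}) therefore counts exactly the candidates that begin with $w$ and are not in $L_{n+1}$.
\end{proof}

\begin{theo}\label{th-main}
Let $M$ be the total length and $m$ the maximal length of the patterns in $D$. Then
$$\capa(D)>0\quad\Longleftrightarrow\quad c_{M+m}(0^m{+})>0,$$
and this condition can be checked in polynomial time.
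\end{theo}

\begin{proof}
Let $S$ consist of the $m+2$ suffixes of $t$, including $\varepsilon$, and of the at most $M-1$ nonempty proper suffixes of the words of $D$. For $w\in S$, the right side of (\ref{rec}) involves only words of $S$ and their negatives. As $c_n(-v)=c_n(v)$, the vectors $x_n=(c_n(w))_{w\in S}$ satisfy
$$x_{n+1}=Ax_n$$
for a fixed square matrix $A$ of order at most $M+m+1$.

By the Cayley--Hamilton theorem, every $x_n$ is a linear combination of $x_0,\dots,x_{M+m}$. So if $c_n(t)$ vanishes for all $n\le M+m$, it vanishes for all $n$. Since $c_n(t)$ is nonnegative and nondecreasing in $n$, the equivalence follows.

To compute $x_{M+m}$, apply Proposition \ref{prop-rec} for $M+m$ rounds. Each round evaluates $|S|$ sums of at most $2M+1$ terms, and the terms have $O(M)$ bits because $c_n(w)\le3^n$.
\end{proof}

This completes the proof of polynomial-time decidability. The theorem also sharpens the estimates $2M+2m$ and $1/(2M+m)$ of \cite[Corollary 6 and Proposition 2]{bjp}.

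\begin{cor}\label{cor-gap}
If $\capa(D)>0$, then the word in Theorem \ref{th-crit}(iii) can be chosen of length less than $M+2m$, and $\capa(D)\ge1/(M+m)$.
\end{cor}

\begin{proof}
By Theorem \ref{th-main}, some safe word $d$ of length $M$ begins with $+$, and Theorem \ref{th-crit} gives the bound on the capacity. Remove the final zeros of $d$ and negate it if necessary, so that it ends with $+$. Then $0^md\,0^{m-1}$ is the required word.
\end{proof}

\begin{ex}
For $D=\{0{+}0\}$ we have $M=m=3$, and (\ref{rec}) gives
\begin{align*}
c_{n+1}(\varepsilon)&=3c_n(\varepsilon)-2c_n({+}0), & c_{n+1}({+})&=c_n(\varepsilon),\\
c_{n+1}(0)&=c_n(\varepsilon)-2c_n({+}0), & c_{n+1}({+}0)&=c_n(0),\\
c_{n+1}(0{+})&=c_n({+})-c_n({+}0).
\end{align*}
For $n=0,\dots,4$ the values of $c_n(0{+})$ are $0,0,0,2,6$. Two more steps give $c_6(000{+})=c_4(0{+})=6$, so the capacity is positive. The six safe words counted are the words of length three that begin with ${+}{+}$ or ${+}{-}$.
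\end{ex}

\section{Satisfiability reduces to positivity for extended sets}

A pattern over $\{-,0,+,\pm\}$ abbreviates all the patterns obtained by replacing each $\pm$ with a sign. Theorem \ref{th-crit} applies to the expanded set, but that set may be exponentially large.

As in \cite{bjp}, we encode a truth assignment by signs and a clause by a forbidden pattern. The reduction there starts from Not-All-Equal 3SAT, which shares the symmetry between $D$ and $-D$, and its clause patterns may occur at any position. We begin every pattern with $0{+}$. This marker fixes both the position and the sign, so ordinary satisfiability can be used. (The sign plays the role of the reference variable in the usual reduction from satisfiability to its not-all-equal version.)

\begin{theo}\label{th-hard}
Deciding whether a set of patterns over $\{-,0,+,\pm\}$ has positive or zero capacity is NP-hard.
\end{theo}

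\begin{proof}
Satisfiability of a set of clauses in variables $X_1,\dots,X_k$ is NP-complete \cite{cook}. We may assume that no clause contains both a variable and its negation. Identify assignments with words $z\in\{+,-\}^k$, where $+$ means true. For a clause $K$, let $f_K$ be the word of length $k$ whose $i$th symbol is $-$ if $X_i\in K$, is $+$ if $\bar X_i\in K$, and is $\pm$ otherwise. Thus $z$ matches $f_K$ exactly when it falsifies $K$. The set
$$D=\{0{+}{\pm}^j0:\ 0\le j<k\}\ \cup\ \{0{+}f_K:\ K\text{ a clause}\}$$
can be written down in polynomial time. For $z\in\{-,0,+\}^k$, the word $0{+}z$ begins with no pattern of $D$ if and only if $z$ has no zero and satisfies every clause.

If $\capa(D)>0$, some safe word begins with $+$. After padding with zeros, the next $k$ symbols form a satisfying assignment.

Conversely, let $z$ be a satisfying assignment. Every word of $D\cup-D$ begins with a zero followed by a sign. In $0^i{+}z0^j$ the only such pair is the $0{+}$ in front of $z$, and no pattern begins there. So ${+}z$ is safe, and $\capa(D)>0$.
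\end{proof}

The proof is unchanged if $\pm$ is replaced by a symbol that matches all of $-$, $0$ and $+$.

\section{Code sizes and extremal norms}

Let $r_1$, $r_2$ and $r$ be the greatest lengths of a run of zeros at the start of a pattern, at the end of a pattern, and anywhere in a pattern. Let $s\le r$ be the greatest length of a run of zeros between two nonzero symbols of a pattern, with $s=0$ if there is no such run. The next result is \cite[Theorem 1]{bjp} with $s$ in place of $r$. It implies the original statement because $\capa(D)\ge0$. The proof is the original one with a shorter separator.

\begin{theo}\label{th-bounds}
For every $n\ge\max(1,r_1+r_2)$,
$$\frac{\log_2\delta_n-r_1-r_2}{n+s+1-r_1-r_2}\ \le\ \capa(D)\ \le\ \frac{\log_2\delta_n}{n}.$$
\end{theo}

\begin{proof}
The capacity is the infimum of the right side. For the lower bound, group the words of an optimal code by their first $r_1$ and last $r_2$ bits, keep the largest group, and delete those bits. This leaves a set $C$ of at least $2^{-r_1-r_2}\delta_n$ words of length $k=n-r_1-r_2$, and $0^{r_1}d\,0^{r_2}$ is clean for each of their differences $d$.

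Concatenate $l$ words of $C$, each followed by $0^{s+1}$. If a pattern occurred in the difference of two such concatenations, all its nonzero symbols would lie in one block $d$. It would then occur in $0^{r_1}d\,0^{r_2}$, which is impossible. Hence $\delta_{l(k+s+1)}\ge|C|^l$, and we let $l\to\infty$.
\end{proof}

Moision, Orlitsky and Siegel \cite{mos} associate with $D$ a finite set $\Sigma(D)$ of square matrices such that, for $n\ge1$,
$$\delta_{m-1+n}=\max\{\|A_1\cdots A_n\|:\ A_i\in\Sigma(D)\},$$
where $\|\cdot\|$ adds the absolute values of the entries. The joint spectral radius of $\Sigma(D)$, which is the limit of the $n$th root of this maximum, is therefore $\rho=2^{\capa(D)}$. A vector norm $|\cdot|$ is \emph{extremal} if $|Bx|\le\rho|x|$ for all $x$ and all $B\in\Sigma(D)$. The classical construction of Rota and Strang \cite{rs} now gives \cite[Theorem 5]{bjp}.

\begin{cor}
The set $\Sigma(D)$ has an extremal norm.
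\end{cor}

\begin{proof}
By Theorem \ref{th-bounds}, the sequence $\rho^{-n}\delta_n$ is bounded. Hence
$$|x|=\sup\{\rho^{-n}\|A_1\cdots A_nx\|:\ n\ge0,\ A_i\in\Sigma(D)\}$$
is finite. It is a supremum of seminorms and is at least $\|x\|$, so it is a norm. Every term in the supremum for $|Bx|$ is $\rho$ times a term in the supremum for $|x|$.
\end{proof}

\section{Conclusion}

Whether the capacity is positive depends on one integer, the number of safe words of length $M$ that begin with $+$, and recurrence (\ref{rec}) computes this integer from the patterns. The gain is in the proof and in the constants of Corollary \ref{cor-gap}. A search in the Aho--Corasick automaton remains the faster algorithm. The recurrence counts individual differences rather than codes, so it does not settle the question, raised in \cite{mos,bjp}, of computing the capacity itself in polynomial time.

\begin{thebibliography}{99}

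\bibitem{ac} A. V. Aho and M. J. Corasick, ``Efficient string matching: an aid to bibliographic search,'' \emph{Commun. ACM}, vol. 18, pp. 333--340, 1975.

\bibitem{bjp} V. D. Blondel, R. Jungers, and V. Protasov, ``On the complexity of computing the capacity of codes that avoid forbidden difference patterns,'' \emph{IEEE Trans. Inform. Theory}, vol. 52, pp. 5122--5127, 2006. Statements are numbered as in arXiv:cs/0601036.

\bibitem{cook} S. A. Cook, ``The complexity of theorem-proving procedures,'' in \emph{Proc. 3rd ACM Symp. Theory of Computing}, 1971, pp. 151--158.

\bibitem{gj} I. P. Goulden and D. M. Jackson, ``An inversion theorem for cluster decompositions of sequences with distinguished subsequences,'' \emph{J. London Math. Soc. (2)}, vol. 20, pp. 567--576, 1979.

\bibitem{go} L. J. Guibas and A. M. Odlyzko, ``String overlaps, pattern matching, and nontransitive games,'' \emph{J. Combin. Theory Ser. A}, vol. 30, pp. 183--208, 1981.

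\bibitem{jungers} R. M. Jungers, \emph{The Joint Spectral Radius: Theory and Applications}. Springer, 2009.

\bibitem{ky} E. J. Kupin and D. S. Yuster, ``Generalizations of the Goulden--Jackson cluster method,'' arXiv:0810.5113, 2008.

\bibitem{mos} B. E. Moision, A. Orlitsky, and P. H. Siegel, ``On codes that avoid specified differences,'' \emph{IEEE Trans. Inform. Theory}, vol. 47, pp. 433--442, 2001.

\bibitem{nz} J. Noonan and D. Zeilberger, ``The Goulden--Jackson cluster method: extensions, applications and implementations,'' arXiv:math/9806036, 1998.

\bibitem{rs} G.-C. Rota and G. Strang, ``A note on the joint spectral radius,'' \emph{Indag. Math.}, vol. 22, pp. 379--381, 1960.

\bibitem{sslg} Y. Shen, C. Shangguan, Z. Lin, and G. Ge, ``Constrained coding upper bounds via Goulden--Jackson cluster theorem,'' arXiv:2407.16449, 2024.

\end{thebibliography}

\end{document}
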